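\documentclass[a4paper,12pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

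\title[Mirror symmetry for nodal divisors in K3 surfaces]
{On homological mirror symmetry for the complement of a nodal ample divisor in a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every projective surface obtained by contracting $\delta$ disjoint flopping curves on a Type III K3 surface with the distinguished complex structure is mirror to the complement of an ample curve with $\delta$ nodes in a K3 surface. This gives homological mirror symmetry for the complement of any simple normal crossing divisor in a K3 surface of Picard number one, and of any irreducible nodal curve of geometric genus at least four in a primitive ample class.
\end{abstract}

\maketitle

Fix a K3 surface $X$ and a reduced ample divisor $D$ whose singularities are $\delta$ nodes, and put $U \coloneqq X \setminus D$. We write $\cW(U)$ for the wrapped Fukaya category and $\cF(U)$ for the subcategory generated by compact exact Lagrangians. Both are defined over $\bC$, graded by the holomorphic two-form of $X$, and closed under cones and direct summands. Following \cite{LU}, the \emph{degree} of $D$ is $D \cdot D$ and its \emph{index} is the divisibility of $[D]$.

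A \emph{Type III K3 surface} $Y'$ is glued from smooth rational surfaces along anticanonical cycles. Its dual complex triangulates $S^2$, and the degrees of the two normal bundles of each normalized double curve add up to $-2$. Its degree is the number of triple points. Its index is the divisibility of the logarithm of the monodromy of a smoothing, which equals the order of $H^3(Y';\bZ)$ \cite{FS}. Each component has a \emph{toric model}: after blowing up corners, it becomes a blow-up of a toric surface at smooth points of the toric boundary. We always use the complex structure of \cite{LU}, in which all these (possibly infinitely near) points have toric coordinate $-1$ and the double curves are glued by their toric coordinates. This structure does not depend on the toric models \cite{GHK,HK1}, and line bundles on the components glue uniquely as soon as their degrees on the double curves agree.

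A \emph{flopping curve} on $Y'$ is either a $(-1)$-curve on a component which is not a double curve, or a smooth double curve with normal degrees $(-1,-1)$. By a \emph{nodal Type III K3 surface} with $\delta$ nodes we mean a projective surface $Y$ obtained from some $Y'$ by contracting $\delta$ disjoint flopping curves. The nodes are those of the total space of a smoothing, and the degree and the index are those of $Y'$. A curve of the first kind is contracted to the point $-1$ of a double curve, which we call \emph{marked}. A curve of the second kind is contracted to a point of the form $\{xy=zw=0\} \subset \bC^4$.

\begin{problem} \label{pb:main}
Given $(X,D)$, is there a nodal Type III K3 surface $Y$ with the same degree, index and number of nodes such that
\begin{align} \label{eq:hms}
 \cW(U) \simeq \coh Y
 \quad \text{and} \quad
 \cF(U) \simeq \perf Y \, ?
\end{align}
\end{problem}

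We call such a $Y$ a \emph{mirror} of $(X,D)$. For smooth $D$, the equivalences \eqref{eq:hms} were conjectured by Lekili and Ueda, who proved them in degrees $2$ and $4$ \cite{LU}. Hacking and Keating proved them for every smooth $D$ \cite{HK2}. The closing remark of \cite{LU} proposes that smoothing a node of $D$ corresponds to blowing up a point on a double curve. We extend the theorem to singular divisors, where flopping curves of both kinds are needed.

\begin{theorem} \label{th:main}
Let $L$ be a primitive ample line bundle on a K3 surface $X$, and let $D$ be a nodal curve with irreducible components $D_i \in |k_i L|$. Then $(X,D)$ has a mirror if each $D_i$ satisfies one of the following conditions:
\begin{enumerate}
 \item[(a)] $D_i$ is smooth;
 \item[(b)] $k_i=1$ and $D_i$ has geometric genus at least $4$;
 \item[(c)] $D_i$ has $\delta_i$ nodes and $\cO_X(D_i)$ is $(3\delta_i-1)$-very ample.
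\end{enumerate}
Moreover, for all $g \ge 2$ and $0 \le \delta \le g$, the moduli space of pairs $(X,D)$ with $D$ an irreducible $\delta$-nodal ample curve of degree $2g-2$ and index $1$ has a connected component all of whose members have a mirror.
\end{theorem}

The conditions (b) and (c) come from what is known about the irreducibility of Severi varieties. In the opposite direction no condition is needed.

\begin{theorem} \label{th:converse}
Every nodal Type III K3 surface is a mirror of some pair $(X,D)$.
\end{theorem}

We prove Theorem \ref{th:converse} first. The proof does not use the theorem of Hacking and Keating, but it takes two ideas from \cite{HK2}: a second degeneration is used to recognize the K3 surface, and line bundles are represented by Lagrangian sections. The affine sphere below is built as in \cite{Sy,EF,AET}. Cut-offs of equations and potentials adapted to them go back to \cite{Mi,Ab,Zh}, the gluing of toric skeleta to \cite{GS1,GS2}, and the relation between Lagrangian discs and blow-ups to \cite{STW,HK1,GL}.

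Fix a nodal Type III K3 surface $Y$, with normalized components $(Y_v,\partial Y_v)$ and double curves $C_e$. For a toric model $Y_v \leftarrow \widetilde Y_v \to \overline Y_v$, let $\rho_i$ be the primitive generators of the fan of $\overline Y_v$, and let $C_i$ be the corresponding boundary curves of $\widetilde Y_v$. Let $E_j$ be the total exceptional divisors of $\widetilde Y_v \to \overline Y_v$, where $E_j$ meets $C_{i(j)}$. The following is a variant of an argument in \cite{EF}.

\begin{lemma} \label{lm:model}
There are toric models and classes $A_v=\sum_i b_i C_i+\sum_j a_j E_j$ on $\widetilde Y_v$ with positive integer coefficients such that $a_j<b_{i(j)}$, the $a_j$ with the same $i(j)$ are distinct, and the numbers $A_v \cdot C_i$ are the degrees of the pull-back of an ample line bundle on $Y$.
\end{lemma}

\begin{proof}
Deform $(Y_v,\partial Y_v)$ to a nearby pair $(V,\partial V)$ with no $(-2)$-curve in $V \setminus \partial V$. Every toric model of $V$ gives one of $Y_v$ with the same numerical data.

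We claim that any ample real class $A$ on such a pair pulls back to $\sum b_i C_i+\sum a_j E_j$, with $b_i>0$ and $a_j \ge 0$, on some toric model. Let $c>0$ be maximal such that $A' \coloneqq A-c\,\partial V$ is nef. It suffices to write $A'$ with non-negative coefficients. By the cone theorem, $A'$ is the pull-back of an ample class under a $K_V$-negative contraction $V \to V'$. If $V'$ is a point, then $A'=0$. If $V'$ is a surface, then the contracted curves are disjoint $(-1)$-curves, and we conclude by induction on the Picard number. If $V'=\bP^1$, then $A'$ is a multiple of the fiber through a corner. After blowing up that corner, this fiber consists of boundary curves and at most one other curve, which is a $(-1)$-curve. We contract the latter and choose a toric model of the result.

Now start from an ample class on $Y$, and add a small general real class orthogonal to the components of $\partial V$. Then $A \cdot N \ne 0$ for every non-zero integral class $N$ orthogonal to these components. (If $N$ lies in the radical of this orthogonal complement, then it is isotropic and the Hodge index theorem applies.) A non-trivial relation $\sum n_j \rho_{i(j)}=0$ gives such a class with $N \cdot E_j=n_j$, so that $\sum n_j a_j \ne 0$. Hence the $a_j$ with the same $i(j)$ are distinct, and the $\rho_{i(j)}$ with $a_j=0$ are linearly independent. Adding a small multiple of the divisor of a character makes every $a_j$ positive. We also have $b_{i(j)}-a_j=A \cdot E_j>0$. The required conditions are rational linear equations and strict inequalities, so they have an integral solution after rescaling.
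\end{proof}

We use these numbers to build an integral affine sphere $B$ with singularities. The polygon $\{u \in \bR^2 \mid \rho_i(u) \le b_i \text{ for all } i\}$ contains the origin $o_v$ in its interior, and its $i$-th side has lattice length $A_v \cdot C_i+\sum_{i(j)=i}(b_i-a_j)$. We call the cone over this side the $i$-th \emph{sector}. For each $j$ with $i(j)=i$, remove a triangle whose base is a segment of length $b_i-a_j$ in this side, and whose apex $q_j$ is a rational point of the line $\rho_i=a_j$ in the interior of the cone over the base. The bases are chosen not to overlap. Glue the other two sides of the triangle by the shear fixing that line. The result is a disc $B_v$ with focus-focus singularities $q_j$, and the function $r \coloneqq \max_i \rho_i/b_i$ descends to it. The disc has one side for each component of $\partial Y_v$. Its corners are standard quadrants, because $\rho_{i-1}+(C_i^2)\rho_i+\rho_{i+1}=0$ after parallel transport along the boundary and $\widetilde Y_v \to Y_v$ is a sequence of corner blow-ups.

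Glue the discs $B_v$ along their sides to obtain a sphere $B$, and let $\Gamma \subset B$ be the union of the sides. Give the trivalent and the four-valent vertices of $\Gamma$ the fans of $\bP^2$ and $\bP^1 \times \bP^1$. The charts at the two ends of an edge $e$ differ by a shear, whose size is the sum of the two normal degrees of $C_e$ and the number of trivalent ends. This is $1$ if $C_e$ is marked and $0$ otherwise. The affine structure therefore extends over $B$ once we put a focus-focus singularity at the midpoint of each marked edge.

Cutting each $B_v$ along the boundaries of the sectors and the level sets of $r$ through the $q_j$ divides $B$ into convex polygonal \emph{cells}. After rescaling, their vertices and the singular points are lattice points. In suitable local coordinates, $\Gamma$ is the corner locus of
\begin{align*}
 \psi_\Gamma = 0, \quad \max(0,u_1), \quad \max(0,u_1,u_2), \quad \text{or} \quad \max(0,u_1)+\max(0,u_2),
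\end{align*}
and $\psi_\Gamma$ is well defined up to integral affine functions. Near a singular point there are functions $\alpha,\beta,\gamma$ vanishing at that point with $\alpha+\beta=\max(0,\gamma)$. Here $\gamma$ is affine, $\alpha$ is affine off the ray $\{\gamma=0,\ \beta \ge 0\}$, and $\beta$ is affine off the opposite ray. At $q_j$ we take $\gamma=\rho_{i(j)}-a_j$.

Next we define a closed four-manifold $X_R$ for large $R$. Over the regular part of $B$, it is the torus bundle with a monomial $z^m$ for each local integral affine function $m$, where $|z^m|=e^{Rm}$ and the constant function $1$ gives the constant $e^R$. Fix a smooth function $\chi \colon \bR \to [0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set
\begin{align*}
 \zeta_1 \oplus \dots \oplus \zeta_n \coloneqq \sum_i \zeta_i \prod_j \chi \bigl( \sqrt R+\log|\zeta_i/\zeta_j| \bigr).
\end{align*}
Over a singular point we glue in an open subset of the \emph{singular chart}
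\begin{align*}
 \{(x,y,z) \in \bC^2 \times \bC^\times \mid xy=1 \oplus z\}.
\end{align*}
The gluing is $(x,z)=(z^\alpha,z^\gamma)$ near the ray $\{\gamma=0,\ \alpha>0\}$ and $(y,z)=(z^\beta,z^\gamma)$ near the opposite ray. Away from these rays the two formulas agree. According to the four forms of $\psi_\Gamma$, put
\begin{align*}
 s = 1, \quad 1 \oplus z_1, \quad 1 \oplus z_1 \oplus z_2, \quad \text{or} \quad (1 \oplus z_1)(1 \oplus z_2).
\end{align*}
When $\psi_\Gamma$ changes by $m$, the function $s$ is multiplied by $z^m$. Its zero locus $D_R$ has one node for each four-valent vertex and each marked edge. Let $U_R \coloneqq X_R \setminus D_R$.

We measure with the flat metric in logarithmic coordinates, and with
\begin{align} \label{eq:metric}
 |d \log z|^2+\frac{|dx|^2}{1+|x|^2}+\frac{|dy|^2}{1+|y|^2}
\end{align}
in the singular charts. These metrics are uniformly equivalent on overlaps. We call a quantity \emph{negligible} if it is $O(e^{-\sqrt R})$ together with its derivatives. The singular chart differs negligibly from $\{xy=1+z\}$.

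Complex conjugation acts on $X_R$, and the locus $S$ where all coordinates are positive is a sphere in $U_R$. Near a sector, and near an edge of $\Gamma$, there is a circle action fixing the monomial $z=z^{\rho_i}$, respectively $z=z_1$. It extends over the singular charts with weights $(1,-1,0)$. Choose an almost complex structure which is the standard one off the singular charts and differs negligibly from that of $\{xy=1+z\}$ in them. We take it to be invariant under the circle actions and reversed by conjugation.

We now choose a potential. Let $f_v$ be a strictly increasing convex piecewise linear function with small slopes and $f_v(1)=0$, which breaks at the values $r(q_j)$. Then $\psi_\Gamma+f_v(r)$ is affine on each cell and has a positive kink along each edge. Let $\kappa$ be a Lipschitz function on $B$ which vanishes at the vertices of the cells, is strongly convex on each cell, and is smooth on each edge. If an edge contains a singular point, we require the minimum on that edge to be there. To construct $\kappa$, prescribe it on the edges, and on each cell add $c|u|^2$ to the convex envelope of the boundary values of $\kappa-c|u|^2$, with $c>0$ small. For small $\epsilon>0$, the function $\psi_0 \coloneqq \psi_\Gamma+f_v(r)+\epsilon\kappa$ is locally strongly convex on the regular part and has the following properties.
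\begin{enumerate}
 \item[(i)] In the interior of $B_v$, with $\psi_\Gamma=0$, its subdifferential stays away from zero except at $o_v$, which is a strict minimum.
 \item[(ii)] Along an edge of $\Gamma$, its normal slopes lie in a compact subset of $(0,1)$. At a vertex of $\Gamma$, its subdifferential lies in the interior of the Newton polygon of $s$.
 \item[(iii)] Its derivative in the direction of $\ker \rho_i$ has opposite signs just outside the two lateral boundaries of the $i$-th sector. Its derivative along an edge of $\Gamma$ has opposite signs at the two ends.
 \item[(iv)] At each singular point $q$, the function $\psi_0-p\gamma$ has a strict local minimum for some $p>0$, with $p=1/2$ on a marked edge.
\end{enumerate}
In the singular chart at $q$, consider
\begin{align*}
 \Psi_q \coloneqq R\psi_0(q)+p\log|z|+\eta R+\frac{\eta}{R}\bigl( \log^2|z|+\log^2(2+|x|^2)+\log^2(2+|y|^2) \bigr).
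\end{align*}
The Levi form of the last bracket is uniformly equivalent to \eqref{eq:metric}. Fix a small neighborhood $O$ of $q$. By (iv), if $\eta>0$ is small and $R$ is large, then $\Psi_q<R\psi_0$ near $\partial O$ and $\Psi_q>R\psi_0$ near the boundary of a smaller neighborhood $O'$, with margins proportional to $R$. Away from the singular points, approximate $\psi_0$ uniformly by a smooth function $\psi$ with positive definite Hessian, using convolution in charts and regularized maxima. Let $\Psi$ be $R\psi$ outside the sets $O$, be $\Psi_q$ over $O'$, and be $R$ times a regularized maximum of $\psi$ and $\Psi_q/R$ in between.

The gradients of a convex function close to $\psi_0$ are close to subgradients of $\psi_0$ at nearby points, so (i)--(iii) persist for $\psi$. Over $O$, the form $d\Psi$ is close to $p'\,d\log|z|$, with $p'$ between the two slopes of $\psi_0$ across $\gamma=0$. All choices are made before $R$. With the convention $d^c\log|z|=d\arg z$, the form $\omega \coloneqq dd^c\Psi$ is globally defined, and $R\omega$ is bounded and tames the almost complex structure uniformly in $R$. On $U_R$ we put
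\begin{align*}
 \lambda \coloneqq d^c\Psi-d\arg s, \qquad \phi \coloneqq \Psi-\log|s|.
\end{align*}

\begin{lemma} \label{lm:skeleton}
For large $R$, the pair $(\lambda,\phi)$ is a Morse--Bott Weinstein structure on $U_R$. After adding a small exact form to $\lambda$, the skeleton $\Lambda$ is the union of $S$, a torus $T_v$ for each $v$, a cylinder $K_e$ for each $e$, and a disc $\Delta_j$ for each $q_j$. Near $T_v$ it is the subset
\begin{align} \label{eq:germ}
 T_v \cup T_0^*T_v
 \cup \bigcup_i \{\rho_i(\vartheta)=0\} \times \bR_{\ge 0}\,\rho_i
 \cup \bigcup_j \{\rho_{i(j)}(\vartheta)=\theta_j\} \times \bR_{\ge 0}\,\rho_{i(j)}
\end{align}
of $T^*T_v$. Here $i$ runs over the curves $C_i$ which are not contracted in $Y_v$, and the angles $\theta_j \in (0,2\pi)$ in one sector increase strictly with $a_j$. Each $K_e$ is swept out by the circle action from an arc in $S$, these arcs divide $S$ into the dual complex of $Y$, and there are no other intersections.
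\end{lemma}

\begin{proof}
The forms $\lambda$ and $d^c\phi$ differ only where a term of $s$ is being cut off, or negligibly in a singular chart. In the first case, normalize the largest term of $s$ to be $1$. If $|s|$ is small, then $|d\phi| \ge c/|s|$. Otherwise the logarithmic gradient of $s$ is close to the affine span of a proper face of the Newton polygon, and $|d\phi| \ge c$ by (ii). Thus $|\lambda-d^c\phi| \le Ce^{-\sqrt R}|d\phi|$ there. We may take the almost complex structure to be the integrable one wherever $1 \oplus z=1+z$, so this estimate holds everywhere. Hence the Liouville field $Z$ is gradient-like for the exhausting function $\phi$.

We list the critical points. Away from $\Gamma$ and the singular points, (i) leaves only the torus $T_v$ over the minimum of $\psi$ near $o_v$. Near this torus $\lambda=\langle d\psi,d\vartheta \rangle$, which is the canonical form of $T^*T_v$. In the singular chart at $q_j$, critical points lie in a compact set independent of $R$, on which $\phi$ is $C^2$-close to $p\log|z|$ up to a constant. There is exactly one, of index $2$, and by symmetry it is the point $x=y=0$.

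Near a vertex of $\Gamma$, the critical point equation says that the logarithmic gradient of $s$, namely
\begin{align*}
 \frac{(z_1,z_2)}{1+z_1+z_2} \quad \text{or} \quad \Bigl( \frac{z_1}{1+z_1},\frac{z_2}{1+z_2} \Bigr),
\end{align*}
equals $d\psi$. By (ii), the $z_l$ are then positive with bounded logarithms. Since $d\psi$ varies by $O(1/R)$ on such a set, there is exactly one solution. It has index $2$ and is a local maximum of $\phi|_S$.

Near an edge, let $\mu$ be the value of $\lambda$ on the generator of the circle action. It is a moment map and satisfies $Z\mu=\mu$. It is strictly monotone across the orbits in each fiber of $z$, and it changes sign by (iii). So $z$ is a coordinate on $\{\mu=0\}/S^1$. By (ii), critical points have bounded $\log|z|$, and there $\phi$ is $C^2$-close to $p'\log|z|-\log|1+z|$ up to a constant, with $0<p'<1$. We get one critical orbit, of index $1$, and it meets $S$ by symmetry. This argument applies to marked edges as well, where the fixed point of the action lies on $D_R$.

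The sphere $S$ is invariant under $Z$, since it is a component of the fixed locus of conjugation. It contains the stable manifolds of the maxima. The stable manifold of a critical orbit is swept out by two trajectories in $S \cap \{\mu=0\}$. In backward time they stay away from the vertices of $\Gamma$, where $\phi$ is larger. By (iii) and $Z\mu=\mu$, they cannot leave a small neighborhood of the adjacent sectors. So they converge to the tori $T_v$ along the rays $\bR_{>0}\,\rho_i$.

For the same reasons, the stable manifold at $q_j$ is the preimage in $\{\mu=0\}$ of a trajectory along the negative real $z$-axis. It runs inwards until it reaches $T_v$ or the next singular point. Add to $\lambda$ the differential of a small invariant function supported between consecutive singular points, so as to deflect each such trajectory to the side of increasing $\arg z$. They then reach $T_v$ at distinct angles close to $\pi$, in the stated order.
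\end{proof}

Let $\widetilde\Gamma$ be obtained from $\Gamma$ by separating the two branches at each four-valent vertex and cutting each marked edge.

\begin{lemma} \label{lm:algebraic}
For large $R$, there is a K3 surface $X$ with a nodal ample divisor $D$ such that $(X,D)$ is diffeomorphic to $(X_R,D_R)$ and $X \setminus D$ is Liouville homotopic to $U_R$. The irreducible components of $D$ correspond to the connected components of $\widetilde\Gamma$.
\end{lemma}

\begin{proof}
Refine the cells to a unimodular triangulation of $B$, which we may assume to be simplicial. For each lattice point $n$, the edges at $n$ determine a compactification $V_n$ of $(\bC^\times)^2$, or of $\{xy=1+z\}$ if $n$ is singular. In the latter case $V_n$ is a toric surface blown up at one point $-1$. Gluing by toric coordinates gives a Type III K3 surface $X_0$. Its period point is trivial, so by \cite{Fr,FS} it has a semistable smoothing $t \colon \cX \to \{|t|<1\}$ with K3 fibers to which every line bundle extends.

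The equations $s=0$, with $+$ in place of $\oplus$, define a nodal Cartier divisor $D_0 \subset X_0$ lying in the components $V_n$ with $n \in \Gamma$. It is transverse to the double curves, and it has $\delta$ nodes in the smooth locus of $X_0$. Write $D_0=\sum_i D_{0,i}$ according to the components of $\widetilde\Gamma$. Since $D_{0,i}$ is reduced and connected, $\omega_{X_0} \cong \cO_{X_0}$ and $H^1(\cO_{X_0})=0$, the line bundle $\cO(D_{0,i})$ has no higher cohomology. Hence its sections extend to $\cX$. They surject onto $H^0(\omega_{D_{0,i}})$. They take arbitrary values at the nodes of $D_{0,i}$ in the smooth locus of $X_0$, because the partial normalization at these nodes is connected. These values are the derivatives of the critical values of a section near the nodes. By the implicit function theorem, $D_{0,i}$ extends to a divisor $\cD_i \subset \cX$ along which these nodes persist. Put $\cD=\sum_i \cD_i$. Then $X_0+\cD$ has normal crossings, and $D_t \coloneqq \cD \cap X_t$ has $\delta$ nodes and the stated components.

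Let $x_n$ denote a local equation of $V_n$. Patch the radial vector fields $x_n\partial_{x_n}$, taken in coordinates adapted to $X_0+\cD$, by a partition of unity, using a single chart near each of the $\delta$ nodes. The backward flow converges to a smooth retraction $\pi_n$ of a neighborhood of $V_n$ onto $V_n$. Since the vector field is logarithmic, $\pi_n$ pulls back local equations of $V_n \cap V_{n'}$ and $V_n \cap \cD$ to smooth unit multiples of local equations of $V_{n'}$ and $\cD$. Take $t=e^{-R}$. The sets $\{|x_n|<t^{1/4}\}$ cover $X_t$. On each of them, $\pi_n$ is an open embedding into $V_n \setminus \partial V_n$ which is holomorphic up to $O(t^{1/4})$ in logarithmic coordinates.

For an integral affine function $m$ near the interior of an edge $nn'$, consider the ratio of $t^{-m(n)}\pi_n^*z^{m-m(n)}$ and $t^{-m(n')}\pi_{n'}^*z^{m-m(n')}$. It is a smooth unit near $V_n \cap V_{n'}$. It is holomorphic on this compact curve, and hence constant on it. The constant is $1$ if $m$ is constant on the edge, since the gluing is toric. At a triple point, the toric coordinates therefore fix the leading terms of $x_n,x_{n'},x_{n''}$. Write $t=c\,x_nx_{n'}x_{n''}+\cdots$. The remaining constants are powers of $c$, and $c$ is the same at both ends of each double curve. We rescale $t$ so that $c=1$ everywhere.

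The maps $\pi_n$, viewed as maps to charts of $X_R$, now agree on overlaps up to negligible terms. Averaging them in logarithmic coordinates gives a local diffeomorphism $X_t \to X_R$ of degree one, which is holomorphic up to negligible terms. After a negligible isotopy, trivial near the nodes, it takes $D_t$ to $D_R$. We use it to identify $(X,D) \coloneqq (X_t,D_t)$ with $(X_R,D_R)$. The form $\omega$ tames the complex structure of $X$ and represents $2\pi[D]$, so $D$ is ample by the Nakai--Moishezon criterion.

Let $\sigma$ be a section defining $D$, choose a metric of positive curvature on $\cO_X(D)$, and set $\lambda_\tau \coloneqq (1-\tau)\lambda-\tau\,d^c\log\|\sigma\|$ for $0 \le \tau \le 1$. Each $d\lambda_\tau$ extends to a taming form on $X$. Near $D$, the leading term of $-d\log\|\sigma\| \wedge \lambda_\tau \wedge d\lambda_\tau$ is
\begin{align*}
 d\log|\sigma| \wedge \bigl( (1-\tau)\,d\arg s+\tau\,d\arg\sigma \bigr) \wedge d\lambda_\tau .
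\end{align*}
This is at least $c\,|d\log\sigma|^2$ times the volume form, because $s$ and $\sigma$ cut out $D$ with the same coorientation and differ by a holomorphic unit near the nodes. The other terms are $O(|d\log\sigma|)$, and $|d\log\sigma| \to \infty$ along $D$. Hence $\lambda_\tau$ is a homotopy of Liouville domain structures on $\{\|\sigma\| \ge \epsilon'\}$ for all small $\epsilon'$.
\end{proof}

\begin{lemma} \label{lm:wrapped}
One has $\cW(U_R) \simeq \coh Y$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.4]{GPS2}, a stably polarized real analytic Weinstein manifold with subanalytic skeleton $\Lambda$ has $\cW^{\mathrm{op}}$ equivalent to the category of compact microsheaves on $\Lambda$, and the cocore at a smooth point corepresents the microstalk there. We put the handles of $U_R$ in standard form, equivariantly for conjugation and the circle actions. This moves the skeleton and the cocores by an isotopy. The attaching loci in \eqref{eq:germ} are linear, so the result satisfies the analyticity hypotheses (cf.\ \cite{GS2}).

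The torus fibers of $X_R$, continued over the singular charts as the common level sets of $\mu$ and $|z|$, form a Lagrangian fibration over a sphere. Away from the points $x=y=0$, their tangent planes give a polarization $\xi$ with $w_2(\xi)=0$, which is invariant under the circle actions. Near $T_v$ it is invariantly homotopic to the polarization by cotangent fibers. Pushing $\Lambda$ slightly off these points, we obtain a polarization of $U_R \simeq \Lambda$. It induces the standard orientation data, and also the standard grading since $X_R$ is simply connected.

Microsheaves on a smooth graded Lagrangian $\Delta$ are local systems twisted by $w_2(T\Delta)-w_2(\xi)$ \cite{NS}. The generator of the circle action frames both $\xi$ and $T\Delta_j$ along $\partial\Delta_j$. This framing extends over the disc for $\xi$, and has Euler number one for $T\Delta_j$. So a microsheaf on the open disc $\Delta_j$ is a complex of vector spaces $W_j$, and its monodromy along the boundary is $-1$.

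By the sheaf property, the category of microsheaves on $\Lambda$ is a limit over the cells of the dual complex of $Y$. A two-cell contributes complexes of vector spaces. An edge contributes sheaves on a circle constructible with respect to one point, which form $\Qcoh \bP^1$. A vertex contributes the category $\cC_v$ of sheaves on $T_v$ with microsupport in \eqref{eq:germ}, together with extensions $W_j$ over the discs. We identify this diagram with that of the categories $\Qcoh$ of the normalized strata of $Y$ and their pull-back functors.

First omit the discs from \eqref{eq:germ}, and let $i$ run over all rays. The coherent-constructible correspondence \cite{FLTZ,Ku} identifies the resulting category with $\Qcoh \overline Y_v$. It takes the skyscraper at the origin to $\cO$, and rank one local systems to shifted skyscrapers on the open torus. It takes the microlocal restrictions to the pull-backs to toric curves and fixed points \cite{GS1}.

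Now add the discs of each sector in the order of increasing $\theta_j$. Different sectors do not interact. Suppose that the category $\cC$ obtained so far has been identified with $\Qcoh V$, compatibly with restrictions, and let $\cC'$ be obtained by adding $\Delta_j$. Put $i=i(j)$, and write $F|_i$ for the microlocal restriction to the $i$-th cylinder. Let $\ell$ be a rank one local system on $T_v$ with monodromy $-1$ along the fibers of $\rho_i \colon T_v \to \bR/2\pi\bZ$. The sheaf
\begin{align*}
 \cE \coloneqq \ell \otimes \rho_i^{-1}\bC_{[\theta_j,2\pi)}
\end{align*}
extends over $\Delta_j$. Up to a shift, which we absorb into $\cE$, the restriction $\cE|_i$ is the skyscraper $\cO_{-1}$ at $-1 \in \bP^1$. The other restrictions of $\cE$ vanish.

For $G \in \cC'$, the sheaf $\rho_{i*}(G \otimes \ell^{-1})$ has no positive covector in its microsupport over $(\theta_j,2\pi)$. By adjunction and the microlocal Morse lemma \cite[Corollary 5.4.19]{KS}, morphisms of sheaves from $\cE$ to $G$ are computed by microlocalization at $\theta_j$. For $F \in \cC$, morphisms from $F$ to $\cE$ are likewise computed by microlocalization at $2\pi$. Taking the disc into account, we get
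\begin{align*}
 \Hom_{\cC'}(\cE,G) \cong W_j, \qquad
 \Hom_{\cC'}(F,\cE) \xrightarrow{\ \sim\ } \Hom(F|_i,\cO_{-1}),
\end{align*}
the first up to shift. Thus $\cE$ is exceptional with right orthogonal $\cC$. The category $\cC'$ is that of triples $(F,\,W,\,F|_i \to \cO_{-1} \otimes W)$ with $F \in \cC$ and $W$ a complex. The $i$-th restriction of a triple is the fiber of the map, and the other restrictions are those of $F$. By Orlov's blow-up formula, exactly the same description holds for $\Qcoh$ of the blow-up of $V$ at $-1 \in C_i$, with the structure sheaf of the exceptional curve in place of $\cE$. By induction we reach $\Qcoh \widetilde Y_v$.

Finally, remove the cylinders of the curves $C_i$ contracted in $Y_v$. This imposes that the restriction to each of them lie in the subcategory generated by $\cO_{C_i}$. By the blow-up formula again, $\cC_v \simeq \Qcoh Y_v$.

The sphere $S$ supports a rank one microsheaf, and we normalize all these equivalences so that it goes to $\cO$. On an edge, the two identifications with $\Qcoh \bP^1$ differ by an autoequivalence fixing $\cO$, hence by an automorphism of $\bP^1$. In both, the toric coordinate of a point is the monodromy of a microsheaf on $K_e$ along the orbits of the circle action. So the gluing is toric. Once $\cO$ is fixed, the identity functor of $\Qcoh \bP^1$ and the fiber functors at points have no automorphisms, even higher ones. The equivalences therefore glue.

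The strata are smooth, so tensoring with their dualizing complexes turns pull-backs into $!$-pull-backs. The limit is then $\IndCoh Y$, because $\IndCoh$ satisfies \'etale descent and takes push-outs along closed embeddings to fiber products \cite[Chapter 8, Theorem A.1.2]{GR}. Passing to compact objects and applying Grothendieck duality proves the lemma.
\end{proof}

\begin{lemma} \label{lm:compact}
This equivalence takes $\cF(U_R)$ onto $\perf Y$.
\end{lemma}

\begin{proof}
A compact Lagrangian has finite-dimensional Floer cohomology with every object, in particular with the mirrors of skyscrapers. So its mirror is perfect. For the converse, it suffices to represent all powers of an ample line bundle by Lagrangian spheres.

We first find Lagrangians mirror to points, up to shift. The cocore at a maximum of $\phi|_S$ is mirror to a zero-dimensional stratum. A skyscraper on the open torus of $\overline Y_v$ is a module over $\cW(U_R)$ which vanishes on the cocores off $T_v$. The quotient by these cocores is $\cW(T^*T_v)$ \cite{GPS1}, so this skyscraper is mirror to $T_v$ with a rank one local system.

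To treat the exceptional curves, fix a sector and number its singular points $q_1,q_2,\dots$ outwards. The annulus $\{\mu=0\}/S^1$ continues a little past $T_v$. Take a circle just past $T_v$, and push thin fingers along the images of $\Delta_1,\dots,\Delta_j$ and around their ends, so that the resulting loop has zero action. Its preimage $T^j$ is an exact torus, which can be taken arbitrarily close to $T_v \cup \Delta_1 \cup \dots \cup \Delta_j$. The loop is isotopic, avoiding the singular points, to a circle $|z|=\text{const}$, and by Moser's theorem this determines $T^j$ up to exact isotopy. The torus $T^j$ meets $S$ once, and it is the mutation of $T^{j-1}$, where $T^0=T_v$. By the wall-crossing formula (\cite[Proposition 11.8]{Se}, \cite{PT}), the Floer cohomology of these two tori vanishes unless their holonomies satisfy $(z',w')=(z,w(1+z))$, where $z$ is the holonomy along the orbits.

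Let $Q_w$ be the mirror of $T^j$ with holonomy $(-1,w)$. We show by induction on $j$ that it is a shifted skyscraper on the $j$-th exceptional curve. Its microstalks vanish off $T_v \cup \Delta_1 \cup \dots \cup \Delta_j$. So it comes from the surface obtained from $\overline Y_v$ by the first $j$ blow-ups of this sector, and its support there misses the boundary. The support is connected, since $\Ext^*(Q_w,Q_w) \cong H^*(T^j)$. It meets the last exceptional curve, since $T^j$ meets the cocore of $\Delta_j$ cleanly along one orbit, which has non-zero twisted cohomology for $z=-1$. The only complete curves missing the boundary are the earlier exceptional curves. The support does not contain the $(j-1)$-st of these, by wall-crossing and the inductive hypothesis. Hence it is a point, and the form of $\Ext^*(Q_w,Q_w)$ shows that $Q_w$ is a shifted skyscraper. Different values of $w$ give orthogonal objects, and so different points.

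Now let $M \in \Pic Y$, and write its pull-back to $\widetilde Y_v$ as $\sum b_i'C_i+\sum a_j'E_j$. The coefficients in the gluing maps of $X_R$ and in $s$ are monomials in $e^{Rb_i}$, $e^{Ra_j}$, and free parameters locating the singular points on their invariant lines. The only relations needed among these are the equalities of degrees on the double curves, which $M$ satisfies. So we may multiply $e^{Rb_i}$ and $e^{Ra_j}$ by $e^{\sqrt{-1}\tau b_i'}$ and $e^{\sqrt{-1}\tau a_j'}$. Absolute values do not change, so $\Psi$ and $\lambda$ are still defined. We get a loop of Weinstein manifolds parametrized by $\tau \in \bR/2\pi\bZ$. Let $S_M$ be the image of $S$ under its monodromy, and let $P_M$ be the mirror of $S_M$.

The tori $T_v$ and $T^j$ are defined for every $\tau$. So is the cocore at a maximum, because it stays in the chart at the corresponding vertex of $\Gamma$. Indeed, outside a bounded part of that chart, the relevant superlevel set of $\phi$ is a thin tube around $D_R$, in which trajectories reach $D_R$ after a bounded distance. Each of these Lagrangians meets $S$ transversally in one point, so it has one-dimensional Floer cohomology with $S_M$. Hence $P_M$ has one-dimensional fibers on the open tori, at the zero-dimensional strata, and at some point of each exceptional curve. It is therefore a shifted line bundle outside a finite set. The trace splits $P_M \otimes P_M^\vee$ as $\cO_Y \oplus \cN$, where $\cN$ has finite support. Since
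\begin{align*}
 \Ext^*(P_M,P_M) \cong H^*(S^2) \cong H^*(Y,\cO_Y),
\end{align*}
we get $\cN=0$. So $P_M$ is a line bundle for a suitable grading of $S_M$.

Up to signs independent of $M$, the degrees $P_M \cdot C_e$ and $P_M \cdot E_j$ are the Euler characteristics of the microstalks on $K_e$ and $\Delta_j$. These are the intersection numbers of $S_M$ with the cocores. The sphere $S_M$ is smoothly isotopic to the section obtained by following the positive real loci of the charts as $\tau$ goes around. Along the edge $e$, this section winds $M \cdot C_e$ times around the orbits, so near $\Gamma$ it is homologous to $S+\sum_e \pm (M \cdot C_e)K_e$. Between $q_j$ and $\Gamma$, the argument of $z$ on it winds $b'_{i(j)}-a_j'=M \cdot E_j$ times. Thus
\begin{align*}
 P_M \cdot C_e=\pm M \cdot C_e, \qquad P_M \cdot E_j=\pm M \cdot E_j .
\end{align*}
These degrees determine a line bundle on $Y$. So $M \mapsto P_M$ is an injective endomorphism of the lattice $\Pic Y$. Its image has finite index, and therefore contains all powers of some ample line bundle.
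\end{proof}

\begin{proof}[Proof of Theorem \ref{th:converse}]
Lemmas \ref{lm:algebraic}, \ref{lm:wrapped} and \ref{lm:compact} give a pair $(X,D)$ with $\delta$ nodes satisfying \eqref{eq:hms}. The arithmetic genus of $D$ is $b_1(\Gamma)$. So $D \cdot D$ is the number of trivalent vertices plus twice the number of four-valent vertices, which is the degree of $Y$.

The toric model shows that the quotient of $H_1(T_v;\bZ)$ by the boundaries of the discs is the cokernel of the degree map from $\Pic Y_v$ to the free abelian group on the components of $\partial Y_v$. Hence
\begin{align} \label{eq:H1}
 H_1(U;\bZ) \cong H_1(\Lambda;\bZ) \cong \coker \Bigl( \bigoplus_v \Pic Y_v \to \bigoplus_e \bZ \Bigr).
\end{align}
Identifying the two meridians at each node of $D$ turns this group into the cyclic group whose order is the index of $D$. On a marked edge, the difference of the meridians is an orbit of the circle action. Killing it is the relation added to \eqref{eq:H1} by blowing up the point $-1$. At a four-valent vertex, the equality of the meridians says that the orbits of a diagonal circle in two opposite faces are homologous. This is the relation added by the new double curve. We thus obtain the cokernel \eqref{eq:H1} for $Y'$, which is $H^3(Y';\bZ)$. So the indices agree.
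\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $L^2=2g-2$ and $k=\sum_i k_i$, and let $h_i$ be the geometric genus of $D_i$. Consider the moduli space of tuples $(X,L,(D_i)_i)$ with nodal union and given $g$, $k_i$, $h_i$. By the implicit function argument in Lemma \ref{lm:algebraic}, it is smooth over the irreducible moduli space of polarized K3 surfaces. By the last step of that proof, the complements along a path in it are Liouville homotopic. Its fiber over a general $(X,L)$ is open in a product of Severi varieties.

Under the hypotheses, these Severi varieties are irreducible. This is clear in case (a). In case (b) it is the theorem of Bruno and Lelli-Chiesa \cite[Theorem 1.2]{BL}: on a general $(X,L)$ with $g \ge 5$, the integral curves in $|L|$ with exactly $\delta \le g-4$ nodes form an irreducible variety. The condition (c) is open in $(X,L)$, and it makes the Severi variety the image of an open subset of a projective bundle over a configuration space of points. Hence the moduli space is connected, and it suffices to find one member with a mirror.

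In case (c) we have $3\delta_i \le k_i^2(g-1)+2$, so that $h_i \ge (2k_i^2+1)/3$. In all three cases, therefore,
\begin{align} \label{eq:range}
 h_i \ge 1 \ \text{ if } k_i=1, \qquad h_i \ge k_i+1 \ \text{ if } k_i \ge 2 .
\end{align}
We construct a member with a mirror whenever \eqref{eq:range} holds.

Let $\Gamma_0 \subset S^2$ be the standard diagram of the closure of the braid $\sigma_1\cdots\sigma_{g-1}$. It is an immersed circle with $g-1$ crossings. From the inside to the outside, its faces have $1,3,4,\dots,4,3,1$ sides, or $1,2,1$ sides if $g=2$. We attach a surface to each face as follows.
\begin{itemize}
 \item A monogon gets $\bP^2$ with a nodal cubic, blown up eight times on the cubic.
 \item A triangle gets $\bP^2$ with its toric boundary, blown up once on each of the two lines which do not face the monogon.
 \item A quadrilateral gets $\bP^1 \times \bP^1$ with its toric boundary.
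 \item The bigon gets $\bP^2$ with a line and a conic, blown up three times on the conic.
\end{itemize}
The two normal degrees of each double curve add up to $0$. So blowing up two opposite corners at each crossing gives a Type III K3 surface. On each face the anticanonical class is nef and big, and it becomes ample after subtracting small multiples of the $(-2)$-curves. After rescaling on the monogons, the degrees of these classes agree on the double curves. We obtain a nodal Type III K3 surface with $\Gamma=\Gamma_0$.

The group \eqref{eq:H1} vanishes for this surface. Indeed, the degree map of a triangle or bigon is surjective, and each outer side of a quadrilateral is opposite to an inner side. So the index is $1$.

In the affine sphere, $\Gamma_0$ is a closed straight line. Replace it by $k$ nearby parallel copies. The new faces are Delzant quadrilaterals and small perturbations of the old faces, so they define a nodal Type III K3 surface together with an ample class. Its dual complex is the $k$-fold subdivision of the previous one. This corresponds to a base change of degree $k$, so the index is $k$.

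Divide the copies into groups of sizes $k_i$, and let $\Gamma_i$ be the union of the $i$-th group. Given a locally constant function $\nu_i$ on $S^2 \setminus \Gamma_i$, move each edge of $\Gamma_i$ by a small multiple of the jump of $\nu_i$ across it. A crossing of $\Gamma_i$ persists if the alternating sum of the four adjacent values of $\nu_i$ is zero. Otherwise it opens up into a short edge, which amounts to a small blow-up of two opposite corners. Crossings between different groups persist. The result is again a nodal Type III K3 surface of index $k$.

At a crossing, the jump of $\nu_i$ changes by the alternating sum along one branch and by its negative along the other. So the collections of alternating sums which occur are exactly the real $1$-cycles of the graph whose vertices are the $k_i$ copies and whose edges are their $k_i^2(g-1)$ crossings. Choose $h_i-1$ edges of this graph. If $k_i \ge 2$, we require them to contain a circuit through all vertices, which is possible by \eqref{eq:range}. Every chosen edge lies on a circuit of chosen edges, so some $1$-cycle has exactly this support. We open up these crossings.

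Theorem \ref{th:converse} now gives a pair $(X,D)$ with a mirror. By Lemma \ref{lm:algebraic}, $D$ has one irreducible component $D_i$ for each group, of geometric genus $h_i$. Counting crossings gives $D_i \cdot D_{i'}=k_ik_{i'}(2g-2)$ for all $i$ and $i'$, where we use adjunction for $i=i'$. By the Hodge index theorem, $[D_i]=(k_i/k)[D]$. Since $D$ has index $k$, the class $L \coloneqq [D]/k$ is integral, primitive and ample. This proves the first assertion.

The case $k=1$ proves the second assertion for $\delta \le g-1$. For $\delta=g$, start from $\Gamma_0$ and also contract a $(-1)$-curve on the surface attached to one monogon. The result is projective for the same reason as before. The graph $\widetilde\Gamma$ is now an interval, so $D$ is irreducible and has $g$ nodes.
\end{proof}

\begin{corollary}
The pair $(X,D)$ has a mirror in each of the following cases:
\begin{enumerate}
 \item $X$ is projective of Picard number one, and $D$ is any non-empty simple normal crossing divisor;
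 \item $D$ is any irreducible nodal ample curve of index $1$ and degree $2g-2$, where $3 \le g \le 11$ and $g \ne 10$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first case is Theorem \ref{th:main}(a). In the second case, the moduli space in the last sentence of Theorem \ref{th:main} is irreducible for every $\delta$ by \cite{CD}.
\end{proof}

\begin{remark}
We have not settled Problem \ref{pb:main} for all irreducible curves. In index $1$, the remaining curves have geometric genus at most $3$, and Theorem \ref{th:main} covers them whenever the universal Severi variety is irreducible, as predicted by \cite[Conjecture 1.3]{BL}. In index $k \ge 2$, our proof covers one component of the moduli space for each geometric genus greater than $k$.

For reducible curves, some restriction on components of small genus is necessary, even in Picard number one. A nodal Type III K3 surface of degree $d$ has at most $d/2+24$ nodes, because a flopping curve of the second kind contains two triple points and $B$ has $24$ singular points. Now let $X$ be the double cover of $\bP^2$ branched along a very general sextic. The monodromy group of the $324$ bitangents is the full symmetric group \cite{Ha}, so no three of them are concurrent and no two meet on the sextic. The preimage of $25$ bitangents is therefore a nodal curve, with $d=1250$ and $\delta=650=d/2+25$. For this curve the answer to Problem \ref{pb:main} is negative.
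\end{remark}

\end{document}
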